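\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{LNT}[subsection]{Exact Local Norm Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\nexp}{nexp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\hgt}{hgt}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\val}{\lambda}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Fx}{F^\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GQ}{\Gamma_{\Q}}
\newcommand{\dla}{\langle\!\langle}
\newcommand{\dra}{\rangle\!\rangle}

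\begin{document}
\setcounter{tocdepth}{1}

\title[Wild symbols]{Wild symbols over arbitrary Henselian fields, local norms, and Pfister forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Henselian valued field of residue characteristic $p>0$. We prove that multiplying a symbol in the mod-$p$ Milnor $K$-theory of $F$ by $\{a\}$ raises its depth in Kato's filtration by exactly the norm exponent of $a$. The prime, the length of the symbol, the value group and the characteristic of $F$ are arbitrary, and defect is allowed. This turns the Local Norm Theorem of Garibaldi and Petersson, an inequality over discretely valued fields, into an equality. In the same generality we show that the depth of a symbol can be gathered in one slot, and we identify it with the trace invariant of a Pfister form and the height of a symbol algebra.
\end{abstract}
\maketitle

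\section*{Introduction}

Over a Henselian field whose residue characteristic is not $p$, every unit congruent to $1$ is a $p$-th power. In residue characteristic $p$ this fails, and one has to ask how closely an element $a$ can be approximated by the norms attached to a symbol $\gamma\in k_q(F)=K^M_q(F)/p$. Garibaldi and Petersson measure this by the norm exponent $\nexp_\gamma(a)$. The $K$-theoretic form of their Local Norm Theorem \cite[8.10, 15.2]{GP} reads
\begin{equation}\label{GPineq}
\depth(\gamma)+\nexp_\gamma(a)\le\depth(\gamma\cdot\{a\}).
\end{equation}
It assumes that the valuation is discrete, that $F$ has characteristic zero and contains the $p$-th roots of unity, that $a$ is a unit, and that $p=2$ or $q\le2$.

After some preparation in Part~\ref{p.hensel}, we show in Part~\ref{p.LNT} that \eqref{GPineq} \emph{is an equality, and that none of these assumptions is needed} (Th.~\ref{LNT}). For a general valuation the three terms are initial segments of the divisible hull of the value group, possibly without a largest element. The equality holds between the segments themselves, so it also decides whether an endpoint is attained. We deduce it from Th.~\ref{main}, which in addition extends the Gathering Lemma \cite[16.1]{GP} to all Henselian valuations. Th.~\ref{charp} is the analogue for Kato--Milne cohomology. The restriction to symbols cannot be dropped (Example~\ref{nonsymbol}).

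Part~\ref{p.dict} translates depth into invariants of Pfister forms and of symbol algebras of degree $p$ (Th.~\ref{dict}). For discrete valuations in mixed characteristic $(0,2)$, such formulas are in \cite[19.2, 19.3]{GP}.

\smallskip
Here is how this relates to earlier work. For discrete valuations, the graded pieces of the filtration were computed by Kato and Bloch--Kato \cite{Kato:cdv,BK}, and equality in \eqref{GPineq} for $p=2$ and ramification index $1$ can be read off from \cite[\S9, 19.2]{GP}. Izquierdo, Lucchini Arteche and Manzano Flores \cite{ILM} recently computed the graded pieces for dense value groups of rank one in mixed characteristic. They show that these pieces detect every class if $F$ is maximally complete. Verstraete \cite{Ver} determined the graded pieces of Arason's filtration of the Witt group for any valuation. In the presence of defect, however, a nonzero symbol may be invisible in every graded piece (Example~\ref{invisible}). For cyclic extensions of degree $p$, that is, for $q=1$, Thatte \cite{Thatte} handles this with conductor ideals that need not be principal; our segments play the same role. The main point of this paper is to treat such invisible symbols for all $q$.

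\smallskip
We do so by making them visible. We construct an extension $F'$ of $F$ over which the symbol either has the largest possible depth or admits a presentation with $p$-independent initial forms. Such a presentation displays the depth, by a duality argument in the manner of Kato. We arrange that $F$ is existentially closed in $F'$, so the approximations by norms found over $F'$ descend to $F$. The construction rests on a statement about best approximations (Prop.~\ref{best}) and on a polynomial family of norms that behaves like the Frobenius map (Lemma~\ref{frob}). The deepest result quoted is the norm residue theorem of Rost and Voevodsky, used in Prop.~\ref{nonzero}.

\tableofcontents

\part{Henselian base fields}\label{p.hensel}

\section{Standard properties of the filtration}

\subsection{Conventions}\label{conv}
Throughout, $F$ is a field with a Henselian valuation $\val$ of arbitrary rank, value group $\Gamma$, and residue field $\Fb$ of characteristic $p>0$. Extensions of $F$ are extensions of valued fields, and their valuations are again written $\val$. We put
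\[
\GQ:=\Gamma\otimes\Q,\qquad \Lambda:=\{\delta\in\GQ\mid\delta\ge0\}\cup\{\infty\},\qquad m:=\frac{p\,\val(p)}{p-1}.
\]
Thus $m=\infty$ if $\chr F=p$. In characteristic zero, $\zeta$ denotes a primitive $p$-th root of unity and $\eta:=\zeta-1$. Then $\val(\eta^p)=m$, and the monic polynomial
\[
g(X):=\eta^{-p}\big((1+\eta X)^p-1\big)
\]
has integral coefficients and reduces to $X^p-X$.

\subsection{Depth and norm exponent}
The \emph{level} of $u\in\Fx$ is $\ell(u):=\max\{\val(u-1),0\}$. For $\delta\in\Lambda$, the elements of level at least $\delta$ form a group $U_\delta$; in particular $U_0=\Fx$. For $q\ge1$, let $U^\delta k_q(F)$ be generated by the symbols with a slot in $U_\delta$. For $\gamma\in k_q(F)$ and $a\in\Fx$ we set
\begin{align*}
N(\gamma)&:=\{x\in\Fx\mid\gamma\cdot\{x\}=0\},\\
\depth(\gamma)&:=\{\delta\in\Lambda\mid\gamma\in U^\delta k_q(F)\},\\
\nexp_\gamma(a)&:=\{\delta\in\Lambda\mid a\in U_\delta\,N(\gamma)\}.
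\end{align*}
The \emph{norm group} $N(\gamma)$ contains $F^{\times p}$. It also makes sense for the empty symbol $1\in k_0(F)$, where it equals $F^{\times p}$. We will use the standard fact that nonzero norms from $F[\theta]/(\theta^p-a)$ lie in $N(\{a\})$.

The next lemma is well known; compare \cite[p.~122]{BK} and \cite[16.4]{GP}.

\begin{lem}\label{pump}
\textup{(a)} If $b,c\in\Fx$ have positive value, then
\[
\{1-b,1-c\}=-\Big\{1+\frac{bc}{1-b},\ b(1-c)\Big\}.
\]
\textup{(b)} Every symbol $\{u_1,\dots,u_q\}$ can be rewritten so that its first slot has level at least $\sum\ell(u_i)$. In particular $U^\delta k_q(F)\cdot U^\varepsilon k_r(F)\subseteq U^{\delta+\varepsilon}k_{q+r}(F)$.

\noindent\textup{(c)} If $\delta>m$ or $\delta=\infty$, then $U^\delta k_q(F)=0$.
\end{lem}

\begin{proof}
We have $\{1-b,1-c\}=\{1-b,b(1-c)\}$ and $(1-b)\big(1+\frac{bc}{1-b}\big)=1-b(1-c)$, so (a) follows from the Steinberg relation. In (b) we may assume that no $u_i$ is $1$. Merge the slots of positive level by (a), and absorb signs by inverting the first slot. In (c) we may assume $\chr F=0$. If $\ell(u)>m$, Hensel's lemma solves $g(X)=\eta^{-p}(u-1)$ in $F(\zeta)$. So $u$ is a $p$-th power in $F(\zeta)$, hence in $F$.
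\end{proof}

\begin{lem}\label{primetop}
Let $E/F$ be finite of degree $n$ prime to $p$, and let $\gamma\in k_q(F)$, $a\in\Fx$. For each $u\in aN(\gamma_E)$ there is a $u'\in aN(\gamma)$ with $\ell(u')\ge\ell(u)$.
\end{lem}

\begin{proof}
The projection formula gives $N_{E/F}(u)\in a^nN(\gamma)$. All conjugates of $u$ have the same level because $F$ is Henselian. Take $u':=N_{E/F}(u)^{n'}$ with $nn'\equiv1\bmod p$.
\end{proof}

\subsection{Initial forms and independence}\label{indep}
Let $\gr F$ be the graded ring of the valuation. It is a domain of characteristic $p$ in which nonzero homogeneous elements are invertible. Write $K$ for its field of fractions and $\tilde x\in\gr F$ for the initial form of $x\in\Fx$. For $x\ne0,1$, either $\tilde x=1$ or the initial form of $1-x$ is one of $1$, $-\tilde x$, $1-\tilde x$. Hence $x\mapsto\tilde x$ induces a ring homomorphism $k_*(F)\to k_*(K)$.

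For $b=(b_1,\dots,b_q)$ in $(\Fx)^q$ and $i\in I:=\{0,\dots,p-1\}^q$, put $b^i:=\prod_j b_j^{i_j}$. We call $b$ \emph{independent} if the $\tilde b^i$ are linearly independent over $K^p$. Clearing denominators and taking homogeneous components, we see that this amounts to
\begin{equation}\label{orth}
\val\Big(\sum_{i\in I}z_i^pb^i\Big)=\min_{i\in I}\val(z_i^pb^i)\qquad\text{for all }z\in F^I.
\end{equation}
In the same way, if $b$ is independent and $(b,c)$ is not, then $\tilde c$ lies in $(\gr F)^p[\tilde b_1,\dots,\tilde b_q]$. In other words, $\tilde c$ is the initial form of some $\sum z_i^pb^i$. Changing the signs of the $b^i$ affects none of this, since $-1\in(\gr F)^p$.

Independence persists over a finite extension $E/F$ of degree prime to $p$. Indeed, the fraction field of $\gr E$ has degree $e_{E/F}f_{E/F}$ over $K$. This number divides $[E:F]$ by Ostrowski's lemma, so that extension of $K$ is separable.

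\section{Best approximations}

\subsection{Admissible extensions}
We call an extension $F'/F$ \emph{admissible} if $F'$ is Henselian and $F$ is existentially closed in $F'$ as a valued field. The latter means that a finite system of polynomial equations, inequations, and inequalities between values of polynomials, with coefficients in $F$, is solvable in $F$ whenever it is solvable in $F'$. Admissibility is transitive. By {\L}o\'s's theorem, every Henselian field between $F$ and an ultrapower of $F$ is admissible.

If $z$ lies in an extension of $F$, a \emph{best approximation} to $z$ in $F$ is an element $c\in F$ for which $\val(z-c)$ is largest. The proof below uses the analysis of polynomials along a pseudo-convergent sequence that goes back to Ostrowski and Kaplansky \cite{Kap}.

\begin{prop}\label{best}
Let $M$ be an extension of $F$ and $z_1,\dots,z_n\in M$. There are an elementary extension $M'$ of the valued field $M$ and an admissible extension $F'\subseteq M'$ of $F$ in which every $z_j$ has a best approximation.
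\end{prop}

\begin{proof}
By induction we may assume that $z_1,\dots,z_{n-1}$ have best approximations in $F$ and that $z:=z_n$ has none. Then $\val(z-c)\in\Gamma$ for all $c\in F$, because it equals $\val(c'-c)$ for any better approximation $c'$. The sets
\[
A(c_0):=\{c\in F\mid\val(z-c)>\val(z-c_0)\}\qquad(c_0\in F)
\]
are nonempty and form a chain. Choose an ultrafilter on the set $F$ containing them, and form the ultrapowers $F^*\subseteq M^*=:M'$. Let $x\in F^*$ be the class of the identity map, and let $F'$ be the Henselization of $F(x)$ inside $F^*$. It is admissible. The best approximations to $z_1,\dots,z_{n-1}$ remain best in $F^*$, hence in $F'$.

Put $\rho:=\val(z-x)$. No nonzero multiple of $\rho$ lies in $\Gamma$, since $\val(z-c)$ is not constant on any member of the ultrafilter. We claim that
\begin{equation}\label{valgrp}
\val(F'^\times)\subseteq\Gamma+p\Z\rho.
\end{equation}
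Henselization does not change the value group, so it suffices to consider $h(x)$ for $h\in F[X]$ monic and irreducible, say of degree $r$ and with a root $\alpha$. As $F$ is Henselian, all roots of $h$ have the same distance from any $c\in F$. Thus $\val(h(c))=r\val(\alpha-c)$.

Suppose first that $\val(\alpha-c_0)\ne\val(z-c_0)$ for some $c_0\in F$. For $c\in A(c_0)$ we have $\val(c-c_0)=\val(z-c_0)$, so $\val(\alpha-c)=\min\{\val(\alpha-c_0),\val(z-c_0)\}$ does not depend on $c$. Hence $\val(h(x))\in\Gamma$.

Otherwise $\val(\alpha-c)=\val(z-c)$ for all $c\in F$, and $\val(h(x))=r\rho$. If $p$ did not divide $r$, the mean $c_1\in F$ of the roots of $h$ would satisfy $\val(c_1-c)\ge\val(\alpha-c)$, hence $\val(\alpha-c_1)\ge\val(\alpha-c)$, for all $c\in F$. It would then be a best approximation to $z$. So $p$ divides $r$, which proves \eqref{valgrp}.

In particular $\rho\notin\val(F'^\times)$. An element $x'\in F'$ with $\val(z-x')>\rho$ would have $\val(x-x')=\rho$. Therefore $x$ is a best approximation to $z$ in $F'$.
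\end{proof}

\part{The Local Norm Theorem}\label{p.LNT}

\section{Statement of the results}

\begin{thm}\label{main}
Let $q\ge1$, $a_1,\dots,a_q\in\Fx$ and $\delta\in\Lambda$. Put $\gamma_i:=\{a_1,\dots,a_i\}$ for $0\le i\le q$, and $\gamma:=\gamma_q$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\gamma\in U^\delta k_q(F)$.
\item[(ii)] There are $u_i\in a_iN(\gamma_{i-1})$, $1\le i\le q$, with $\ell(u_1)+\dots+\ell(u_q)\ge\delta$.
\item[(iii)] $\gamma=\{u,c_2,\dots,c_q\}$ for some $u\in U_\delta$ and $c_2,\dots,c_q\in\Fx$.
\end{itemize}
If $\chr F=0$ and $\delta\le m$, they are also equivalent to
\begin{itemize}
\item[(iv)] For every Henselian extension $E/F$, all $u\in E^\times$ with $\ell(u)>m-\delta$ belong to $N(\gamma_E)$.
\end{itemize}
\end{thm}

The implication (i) $\Rightarrow$ (iii) is the general Gathering Lemma. Condition (iv) is modelled on Kato's definition of the Swan conductor for discrete valuations \cite{Kato:swan}. The implication (iv) $\Rightarrow$ (i) says that, once extensions are allowed, the level beyond which all units are norms determines the depth. We prove the theorem in \ref{pf.zero} and \ref{pf.p}. Our main result follows from it.

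\begin{LNT}\label{LNT}
For every symbol $\gamma\in k_q(F)$, $q\ge1$, and every $a\in\Fx$,
\[
\depth(\gamma\cdot\{a\})=\depth(\gamma)+\nexp_\gamma(a),
\]
where the right side is the elementwise sum of subsets of $\Lambda$.
\end{LNT}

\begin{proof}
If $u\in aN(\gamma)$, then $\gamma\cdot\{a\}=\gamma\cdot\{u\}$, so Lemma~\ref{pump}(b) gives the inclusion $\supseteq$. Conversely, let $\delta\in\depth(\gamma\cdot\{a\})$. Apply Th.~\ref{main} with $a_{q+1}=a$ to obtain $u_1,\dots,u_{q+1}$ as in (ii). Then $d_1:=\sum_{i\le q}\ell(u_i)$ lies in $\depth(\gamma)$ by (ii) $\Rightarrow$ (i), and $d_2:=\ell(u_{q+1})$ lies in $\nexp_\gamma(a)$. Both sets are initial segments of $\Lambda$ and $\delta\le d_1+d_2$, so $\delta$ belongs to their sum.
\end{proof}

\begin{rmk}
Under the hypotheses of \cite[15.2]{GP}, $N(\gamma)$ is the group of nonzero values of the field norm, reduced norm or Pfister form attached to $\gamma$. Our three sets then have largest elements, and these are the three terms of \eqref{GPineq}.
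\end{rmk}

\section{Reduced presentations}

In this section and the next, \emph{$F$ has characteristic zero and contains $\zeta$.}

\begin{defn}
A \emph{reduced presentation of level $d$} of a symbol $\gamma\in k_q(F)$ is an independent tuple $b=(b_1,\dots,b_q)$ such that either
\begin{itemize}
\item $d=0$ and $\gamma=\pm\{b_1,\dots,b_q\}$, or
\item $0<d=\val(b_1)<m$ and $\gamma=\pm\{1-b_1,b_2,\dots,b_q\}$.
\end{itemize}
The empty tuple is a reduced presentation of level $0$ of the empty symbol.
\end{defn}

We need the following consequence of the norm residue theorem \cite{Voe}; see \cite[Th.~6]{LMS}. If a field $E$ contains $\zeta$ and $L=E(\sqrt[p]{w})$ has degree $p$ over $E$, then the sequence
\begin{equation}\label{exact}
k_q(L)\xrightarrow{N_{L/E}}k_q(E)\xrightarrow{\{w\}\cdot}k_{q+1}(E)
\end{equation}
is exact. The device of pairing a symbol with a unit of complementary level is taken from \cite{Kato:cdv}, and it is also used in \cite{ILM}.

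\begin{prop}\label{nonzero}
Let $q\ge1$ and suppose $\gamma$ has a reduced presentation $b$ of level $d$. Then there are a Henselian extension $E/F$ and $u\in E^\times$ with $\ell(u)=m-d$ and $\gamma_E\cdot\{u\}\ne0$. In particular $\gamma\ne0$.
\end{prop}

\begin{proof}
Let $E$ be the Henselization of $F(T)$ for the Gauss valuation. Put $w:=1+\eta^pT$ and $\beta:=\{b_1,\dots,b_q\}$. We first show that $\{w\}\cdot\beta_E\ne0$.

Let $L=E(\theta)$ with $\theta^p=w$, and let $X:=(\theta-1)/\eta$. From $g(X)=T$ we get $\bar X^p-\bar X=\bar T$. So $L/E$ is cyclic of degree $p$, with value group $\Gamma$ and residue field $\Fb(\bar X)$. The fraction field of $\gr L$ is therefore the rational function field $K(\bar X)$. The automorphism $\sigma\colon\theta\mapsto\zeta\theta$ acts on it by $\bar X\mapsto\bar X+1$. Taking initial forms and then leading coefficients (that is, specializing at $\bar X=\infty$) gives a $\sigma$-invariant homomorphism $\tau\colon k_q(L)\to k_q(K)$.

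If $\{w\}\cdot\beta_E=0$, then \eqref{exact} yields $\beta_L=\sum_{j=0}^{p-1}\sigma^j\xi$ for some $\xi\in k_q(L)$. Hence
\[
\{\tilde b_1,\dots,\tilde b_q\}=\tau(\beta_L)=p\,\tau(\xi)=0.
\]
This is absurd, because $\mathrm{dlog}\,\tilde b_1\wedge\dots\wedge\mathrm{dlog}\,\tilde b_q\ne0$ in $\Omega^q_K$ by independence.

For $d=0$ take $u:=w$. For $d>0$ take $u:=1-c$ with $c:=\eta^pT(1-b_1)/b_1$, which has value $m-d$. Lemma~\ref{pump} gives
\[
\{1-b_1,u\}=-\{w,b_1u\}=-\{w,b_1\},
\]
since $\ell(w)+\ell(u)>m$. Thus $\gamma_E\cdot\{u\}=\pm\{w\}\cdot\beta_E\ne0$.
\end{proof}

\begin{lem}\label{zero}
Let $b$ be a reduced presentation of $\gamma$, of level $d$, and let $a\in\Fx$. If $(b,a)$ is not independent, then $aN(\gamma)$ contains an element of positive level.
\end{lem}

\begin{proof}
We use the familiar reduction of Bass and Tate. By Lemma~\ref{primetop} and \ref{indep}, we may replace $F$ by the fixed field of a Sylow $p$-subgroup of its absolute Galois group. Then all finite extensions of $F$ have $p$-power degree. The same follows for $\Fb$, and hence for $\Fb^p\cong\Fb$.

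Put $H_j:=(\gr F)^p[\tilde b_1,\dots,\tilde b_j]$, and let $\beta_j$ be the symbol formed by the first $j$ slots in the presentation of $\gamma$. Since $\tilde a\in H_q$, it suffices to show that every nonzero homogeneous $h\in H_j$ is the initial form of an element of $N(\beta_j)$. This is clear for $j=0$, and we use induction on $j$.

Write $h=\sum_{k<p}h_k\tilde b_j^k$ with homogeneous $h_k\in H_{j-1}$, all nonzero terms having the same degree. Suppose at least two terms are nonzero. The degrees occurring in $H_{j-1}$ form a group containing $p\Gamma$, so this group contains $\val(b_j)$. Hence some multiple $y$ of $\tilde b_j$ by a nonzero homogeneous element of $H_{j-1}$ has degree zero. Up to a homogeneous factor from $H_{j-1}$, $h$ is a polynomial of degree $<p$ in $y$ over the degree-zero part of $H_{j-1}$. That part is a finite extension of $\Fb^p$, so the polynomial splits into linear factors. In all cases, then, $h$ is a product of a homogeneous element of $H_{j-1}$, a power of $\tilde b_j$, and nonzero factors
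\[
1-\tilde c\,\tilde b_j\qquad\text{with }\tilde c\in H_{j-1},\ \val(cb_j)=0.
\]
Now $N(\beta_{j-1})\subseteq N(\beta_j)$, one of $\pm b_j$ lies in $N(\beta_j)$, and $-1\in H_0$. So only the displayed factors need attention. By induction we may choose $c\in N(\beta_{j-1})$.

If $j\ge2$ or $d=0$, then $\beta_j=\beta_{j-1}\cdot\{cb_j\}$, whence $1-cb_j\in N(\beta_j)$. If $j=1$ and $d>0$, then $c=z^p$ with $\val(z)=-d/p$. For $\theta^p=1-b_1$, the norm of $1-z+z\theta$ is
\[
(1-z)^p-(-z)^p(1-b_1)=1+(-z)^pb_1+\sum_{0<k<p}\binom pk(-z)^k.
\]
The last sum has value at least $(p-1)(m-d)/p>0$. So this norm has initial form $1-\tilde c\,\tilde b_1$.
\end{proof}

\section{Approximation by norms}

We fix a symbol $\gamma\in k_q(F)$, $q\ge0$, with a reduced presentation $b$ of level $d$, and put $s:=m-d>0$. Note that $\val(p)=(p-1)(d+s)/p$.

\begin{lem}\label{poly}
For each $i\in I$ there is a polynomial $f_i(Z)=1+\sum_{k=1}^pc_{ik}Z^k$ over $F$ whose nonzero values on any extension $E$ lie in $N(\gamma_E)$, and which satisfies
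\[
c_{ip}=\pm b^i,\qquad\val(c_{ik})\ge\frac kp\val(b^i)+\frac{p-1}ps\quad(0<k<p).
\]
\end{lem}

\begin{proof}
For $i=0$ take $(1+Z)^p$.

Next suppose that $i_j\ne0$ for an index $j$ such that the $j$-th slot of the presentation is $b_j$. Let $\gamma'$ be the symbol obtained by omitting that slot. For each $k\ne j$, one of $\pm b_k$ lies in $N(\gamma')$. Hence $\gamma'\cdot\{x\}=\pm i_j\gamma$ for a suitable $x=\pm b^i$. By the Steinberg relation, $f_i:=1-xZ^p$ has the required properties.

There remains the case $d>0$ and $i=(r,0,\dots,0)$ with $0<r<p$. In $F[\theta]/(\theta^p-1+b_1)$ put $y:=1-\theta$, and let $f_i(Z)$ be the norm of $1+Zy^r$. The elementary symmetric functions of the conjugates of $y$ are $e_j=\binom pj$ for $0<j<p$, and $e_p=b_1$. Thus $c_{ip}=b_1^r$, and
\[
\val(e_p)=d,\qquad\val(e_j)\ge\frac jpd+\frac{p-1}ps\quad(0<j<p).
\]
The coefficient $c_{ik}$ is an integer polynomial in the $e_j$, homogeneous of weight $kr$ when $e_j$ has weight $j$. For $0<k<p$ this weight is prime to $p$, so every monomial contains some $e_j$ with $j<p$. The estimate follows.
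\end{proof}

For an extension $E/F$ and $z\in E^I$, put
\[
\mu(z):=\min_i\val(z_i^pb^i),\qquad f(z):=\prod_if_i(z_i),\qquad B(E):=\{z\in E^I\mid\mu(z)>0\}.
\]

\begin{lem}\label{frob}
Suppose $b$ remains independent over $E$, and let $z\in B(E)$. Then $f(z)$ is an element of $N(\gamma_E)$ of positive level, and the following hold.

\noindent\textup{(a)} For all $z'\in B(E)$, we have $\min\{\ell(f(z')/f(z)),s\}=\min\{\mu(z'-z),s\}$.

\noindent\textup{(b)} If $c\in E$ has $0<\val(c)<s$ and $(b,c)$ is not independent, then $(1-c)f(z)/f(z')$ has level greater than $\val(c)$ for some $z'\in B(E)$.
\end{lem}

\begin{proof}
Let $z'=z+y$ with $t:=\mu(y)>0$. In the expansion of $f_i(z_i+y_i)-f_i(z_i)$, each term other than $c_{ip}y_i^p$ contains a factor $y_i$, and it involves either a coefficient $c_{ik}$ with $k<p$ or a multiple of $pc_{ip}$. By Lemma~\ref{poly},
\[
f_i(z_i')-f_i(z_i)=c_{ip}y_i^p+r_i,\qquad\val(r_i)\ge\frac{(p-1)s+t}p.
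\]
Applying this with the pair $(0,z)$ in place of $(z,z')$ shows that $f_i(z_i)$ has positive level. If $t\ge s$, we conclude that $f(z')/f(z)$ has level at least $s$. If $t<s$, then $\val(r_i)>t$, and so
\begin{equation}\label{lead}
f(z')/f(z)=1+\sum_ic_{ip}y_i^p+(\text{terms of value}>t).
\end{equation}
The sum has value exactly $t$ by \eqref{orth}, which proves (a). In (b), \ref{indep} provides a $y$ for which $\sum c_{ip}y_i^p$ has initial form $-\tilde c$. Then $t=\val(c)$, and \eqref{lead} gives the assertion.
\end{proof}

\begin{prop}\label{step}
For every $a\in\Fx$ there are an admissible extension $F'/F$ and an element $u\in aN(\gamma_{F'})$ such that either $d+\ell(u)\ge m$, or $\gamma\cdot\{a\}$ has a reduced presentation of level $d+\ell(u)$ over $F'$.
\end{prop}

\begin{proof}
If $(b,a)$ is independent, then $\ell(a)=0$, and we take $F'=F$, $u=a$ and the presentation $(b,a)$. Otherwise Lemma~\ref{zero} allows us to assume $\ell(a)>0$. For any extension $E$ over which $b$ is independent, put
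\[
\varphi(z):=\min\{\ell(a/f(z)),s\}>0\qquad(z\in B(E)).
\]
We proceed in three steps.

\smallskip\noindent
$1^0$. Let $M$ be a maximal immediate extension of $F$. Since $\gr M=\gr F$, the tuple $b$ is independent over $M$. Every pseudo-convergent sequence in $M$ has a limit \cite[Th.~4]{Kap}. Equivalently, every chain of balls $\{x\in M\mid\val(x-x_0)\ge r\}$, $r\in\GQ$, has nonempty intersection. For $z\in B(M)$, Lemma~\ref{frob}(a) gives
\[
\{z'\in B(M)\mid\varphi(z')\ge\varphi(z)\}=\{z'\in M^I\mid\mu(z'-z)\ge\varphi(z)\}.
\]
The left side shows that these sets form a chain, and the right side that they are products of balls. So they have a common point $z^\infty$. We then have
\begin{equation}\label{phi}
\varphi(z)=\min\{\varphi(z^\infty),\mu(z-z^\infty)\}\qquad(z\in B(M)).
\end{equation}
Here $\le$ holds by the choice of $z^\infty$, and $\ge$ by Lemma~\ref{frob}(a).

\smallskip\noindent
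$2^0$. Apply Prop.~\ref{best} to the coordinates of $z^\infty$. We obtain $F'\subseteq M'$ and best approximations $z_i\in F'$ to the $z_i^\infty$. Both \eqref{orth} and \eqref{phi} are first-order statements about $M$, so they hold over $M'$. In particular $b$ is independent over $F'$. The point $z=(z_i)$ maximizes $\mu(z-z^\infty)$ on $F'^I$. Comparison with the origin shows that $z\in B(F')$. By \eqref{phi}, it maximizes $\varphi$ on $B(F')$.

\smallskip\noindent
$3^0$. Put $u:=a/f(z)=1-c$. If $\ell(u)\ge s$ we are done. Otherwise $0<\val(c)<s$, and $(b,c)$ is independent over $F'$ by Lemma~\ref{frob}(b) and the maximality of $\varphi(z)$. If $d=0$, then $(c,b_1,\dots,b_q)$ is a reduced presentation of $\gamma\cdot\{u\}=\gamma\cdot\{a\}$ of level $\val(c)$. If $d>0$, consider
\[
\Big({-\frac{b_1c}{1-b_1}},\ b_1(1-c),\ b_2,\dots,b_q\Big).
\]
This tuple is independent, as its first two initial forms are $-\tilde b_1\tilde c$ and $\tilde b_1$. By Lemma~\ref{pump}(a), it is a reduced presentation of $\gamma\cdot\{u\}$ of level $d+\val(c)$.
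\end{proof}

\section{Proof of Theorem \ref{main}: characteristic zero}

\begin{prop}\label{visible}
With the notation of Th.~\ref{main}, suppose $\chr F=0$, $\zeta\in F$ and $\delta\le m$. If \textup{(ii)} fails, then $\gamma$ has a reduced presentation of level $d<\delta$ over some Henselian extension of $F$.
\end{prop}

\begin{proof}
Start with the empty symbol and apply Prop.~\ref{step} to $a_1,a_2,\dots$ in turn. If the levels obtained ever add up to $m$ or more, take $u_i=a_i$ for the remaining indices. We arrive at an admissible extension $F'$ and elements $u_i\in a_iN((\gamma_{i-1})_{F'})$. With $d:=\sum\ell(u_i)$, either $d\ge m$ or $\gamma_{F'}$ has a reduced presentation of level $d$. It therefore suffices to show that $d\ge\delta$ implies (ii) over $F$.

Each identity $\gamma_{i-1}\cdot\{u_i/a_i\}=0$ follows from finitely many defining relations of $k_i(F')$. These involve finitely many nonzero elements of $F'$, subject to equations of the form $xy=z$ or $x+y=1$. Let $J$ be the set of $i$ with $\ell(u_i)>0$, and write $n\delta=\val(t)$ with $n\ge1$ and $t\in\Fx$. Then $d\ge\delta$ reads
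\[
\val\Big(\prod_{i\in J}(u_i-1)^n\Big)\ge\val(t).
\]
Since $F$ is existentially closed in $F'$, the whole system has a solution in $F$ with the same $a_i$. That solution satisfies (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main} for $\chr F=0$}\label{pf.zero}
If (ii) holds, then $\gamma_i=\{u_1,\dots,u_i\}$ by induction on $i$, and Lemma~\ref{pump}(b) gives (iii). Clearly (iii) implies (i). If $\delta>m$ or $\delta=\infty$, then (i) says $\gamma=0$, so (ii) holds with $u_q=1$. These arguments are valid in any characteristic.

Now let $\delta\le m$. Lemma~\ref{pump}(b),(c), applied over $E$, shows that (i) implies (iv). It remains to derive (ii) from (iv). Condition (iv) is inherited by $F(\zeta)$, and (ii) descends from $F(\zeta)$ by Lemma~\ref{primetop}, so we may assume $\zeta\in F$. If (ii) fails, Props.~\ref{visible} and \ref{nonzero} produce a Henselian extension $E$ and an element $u\notin N(\gamma_E)$ of level $m-d>m-\delta$. This contradicts (iv). \qed

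\begin{eg}\label{invisible}
Let $p$ be odd and let $F$ be the maximal abelian extension of $\Q_p$, a field whose defect is also pointed out in \cite{ILM}. Here $\Gamma$ is $p$-divisible and $\Fb$ is algebraically closed. Hence $\gr F$ is perfect and $U_m\subseteq F^{\times p}$. The symbol $\{p\}$ is nonzero, so every $u\in pF^{\times p}$ has level less than $m$. By Lemmas~\ref{zero} and \ref{frob}(b) for the empty symbol, that level can always be raised. Thus $\depth\{p\}$ has no largest element, and no graded piece of the filtration detects $\{p\}$.
\end{eg}

\begin{eg}\label{nonsymbol}
Th.~\ref{LNT} fails for sums of two symbols. Let $F$ be the Henselization of $\Q_p(\zeta)(a,x,y,t)$ for the Gauss valuation. Put $c:=\eta t$ and $\xi:=\{a,x\}+\{1-c,y\}$. Then $\xi\cdot\{-a\}=\{1-c,y,-a\}$ has $\val(c)>0$ in its depth.

On the other hand $\depth(\xi)=\{0\}$, because $\xi$ has image $\{\tilde a,\tilde x\}\ne0$ in $k_2(K)$. Also $\nexp_\xi(-a)=\{0\}$. Indeed, if $a'$ has the same initial form as $-a$, then $(c,y,a')$ is independent over $F(\sqrt[p]{x})$. Over that field, $\xi\cdot\{a'\}=\{1-c,y,a'\}$ is nonzero by Prop.~\ref{nonzero}.
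\end{eg}

\section{Proof of Theorem \ref{main}: characteristic $p$}

Now let $\chr F=p$. Because we have allowed valuations of any rank, this case can be lifted to characteristic zero.

\subsection{Lifting}\label{lift}
Choose a complete discrete valuation ring $R$ of characteristic zero that contains $\zeta$ and has residue field $F$. Let $\pi$ be a uniformizer and $\hat F$ the fraction field. The composite $\hat\val$ of the discrete valuation with $\val$ is Henselian, and $\Gamma$ is a convex subgroup of its value group. For $x\in R^\times$, $\hat\val(x)$ is the value of the residue of $x$, while the values of elements of $\pi R$ exceed $\GQ$. Levels, the filtration and the constant $\hat m$ of $\hat F$ refer to $\hat\val$. We write $\hat a\in R$ for a lift of $a\in F$.

\subsection{Proof of Theorem \ref{main} for $\chr F=p$}\label{pf.p}
By the first paragraph of \ref{pf.zero}, only (i) $\Rightarrow$ (ii) for $\delta<\infty$ remains. Since $1+\pi R\subseteq U_\delta$, lifting the slots defines a homomorphism
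\[
k_q(F)\longrightarrow k_q(\hat F)/U^\delta k_q(\hat F),
\]
and it kills $U^\delta k_q(F)$. Thus $\{\hat a_1,\dots,\hat a_q\}$ satisfies (i), hence (ii), say with $v_1,\dots,v_q\in\hat F^\times$. The map sending $\pi^nx$, for $x\in R^\times$, to the residue of $x$ induces the specialization homomorphism of rings $k_*(\hat F)\to k_*(F)$. The image $u_i$ of $v_i$ therefore lies in $a_iN(\gamma_{i-1})$, and $\ell(u_i)\ge\ell(v_i)$. \qed

\subsection{Kato--Milne cohomology}
Quadratic forms and division algebras in characteristic $p$ are governed by the cokernel $H^q_p(F)$ of the Artin--Schreier map $\Omega_F^{q-1}\to\Omega_F^{q-1}/\mathrm d\Omega_F^{q-2}$. These groups form a graded $k_*(F)$-module. Write $[c,a_2,\dots,a_q)$ for the class of $c\,\mathrm{dlog}\,a_2\wedge\dots\wedge\mathrm{dlog}\,a_q$. For $0\le s\in\GQ$, let $\fil_sH^q_p(F)$ be generated by the symbols with $\val(c)\ge-s$. By Kato \cite{Kato:cdv} (see also \cite[14.2]{GP}), the rule
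\[
\kappa[c,a_2,\dots,a_q):=\{1+\eta^p\hat c,\hat a_2,\dots,\hat a_q\}
\]
does not depend on the lifts and defines an injective homomorphism $\kappa\colon H^q_p(F)\to k_q(\hat F)$.

\begin{thm}\label{charp}
Put $\chi_i:=[c,a_2,\dots,a_i)$ for $1\le i\le q$, and $\chi:=\chi_q$. For $0\le s\in\GQ$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\chi\in\fil_sH^q_p(F)$.
\item[(ii)] There are $c'\in F$ and $u_2,\dots,u_q\in\Fx$ with $[c')=[c)$, $\chi_{i-1}\cdot\{u_i/a_i\}=0$ for all $i\ge2$, and $\val(c')+\sum_{i\ge2}\ell(u_i)\ge-s$.
\item[(iii)] $\chi=[c_1,c_2,\dots,c_q)$ for some $c_i$ with $\val(c_1)\ge-s$.
\item[(iv)] $\kappa(\chi)\in U^{\hat m-s}k_q(\hat F)$.
\end{itemize}
\end{thm}

\begin{proof}
If (ii) holds, then $\chi=[c',u_2,\dots,u_q)$. Repeated use of the identity $[x,1-b)=[xb/(1-b),b^{-1})$ for $b\ne0,1$ gives (iii). The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (iv) are clear.

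Assume (iv); we may suppose $c\ne0$. Apply Th.~\ref{main} to $\{1+\eta^p\hat c,\hat a_2,\dots,\hat a_q\}$ to get $v_1,\dots,v_q$ with $\sum\ell(v_i)\ge\hat m-s$. Replace $v_1$ by $1+\eta^p\hat c$ if the latter has higher level. Then $(v_1-1)/\eta^p$ lies in $R$; let $c'$ be its residue. For $i\ge2$, replace $v_i$ by $\hat a_i$ if $\ell(v_i)=0$. Then $v_i\in R^\times$; let $u_i$ be its residue. The identities in (ii) follow from the injectivity of $\kappa$. The inequality follows from $\hat m+\val(c')\ge\ell(v_1)$ and $\ell(u_i)\ge\ell(v_i)$.
\end{proof}

\part{Connections with forms and algebras}\label{p.dict}

\section{Dictionary between depth, traces and heights}

\subsection{The invariants}
Let $Q$ be an anisotropic pointed quadratic space with norm $n_Q$, base point $1_Q$ and trace $t_Q$, as in \cite[7.2]{GP}. Let $D$ be a central division algebra of degree $p$ over $F$, with its valuation $\val_D=\frac1p\val\circ\Nrd$. The minima that define Tignol's invariant and the height \cite{Tig}, \cite[8.4, 12.10]{GP} need not exist here, so we use final segments of $\GQ$:
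\begin{align*}
\omega(Q)&:=\{\varepsilon\mid\varepsilon\ge\val(t_Q(x))-\tfrac12\val(n_Q(x))\text{ for some }x\ne0\},\\
\omega(D)&:=\{\varepsilon\mid\varepsilon\ge\val(\Trd x)-\val_D(x)\text{ for some }x\ne0\},\\
\hgt(D)&:=\{\varepsilon\mid\varepsilon\ge\val_D(xy-yx)-\val_D(xy)\text{ for some }x,y\ne0\}.
\end{align*}
The symbol of a $q$-Pfister quadratic form, or of a symbol algebra ($q=2$), lies in $k_q(F)$ if $\chr F=0$ and in $H_p^q(F)$ if $\chr F=p$. For $s\in\GQ$ with $0\le s\le m$, we say that it has \emph{conductor at most $s$} if it lies in $U^{m-s}k_q(F)$, respectively in $\fil_sH^q_p(F)$.

\begin{thm}\label{dict}
Let $s\in\GQ$ with $0\le s\le m$.

\noindent\textup{(a)} Let $p=2$, and let $Q$ be an anisotropic $q$-Pfister quadratic form with $q\ge1$. Its symbol has conductor at most $s$ if and only if $s/2\in\omega(Q)$.

\noindent\textup{(b)} Let $D$ be a symbol division algebra of degree $p$, where $\zeta\in F$ if $\chr F=0$. Then
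\[
\text{its symbol has conductor at most $s$}\iff\frac sp\in\hgt(D)\iff\frac{p-1}ps\in\omega(D).
\]
\end{thm}

In characteristic zero and for a discrete valuation, (a) is the formula $\omega=\val(2)-\depth(\gamma)/2$ of \cite[19.3]{GP}. The comparison between height and reduced trace in (b) goes back to Tignol \cite[3.12]{Tig}.

For round forms, the passage from $P$ to $\dla a\dra\otimes P$ can be described directly, without $K$-theory and without Hensel's lemma. This gives the exact form of \cite[8.10]{GP}, which is stated for $2$-Henselian fields.

\begin{prop}
Let $P$ be a round anisotropic pointed quadratic space over any valued field $F$, let $G$ be its group of nonzero values, and let $a\in\Fx\setminus G$. Put $\nexp_P(a):=\{\delta\in\Lambda\mid a\in U_\delta G\}$. Then
\[
\omega(\dla a\dra\otimes P)=\omega(P)-\tfrac12\nexp_P(a).
\]
\end{prop}

\begin{proof}
A vector $(x,y)$ of $\dla a\dra\otimes P$ has trace $t_P(x)$, so only vectors with $x\ne0$ matter. Such a vector has norm $n_P(x)(1-ac)$, where $c=n_P(y)/n_P(x)$. For fixed $x$, the scalar $c$ runs through $G\cup\{0\}$. Finally, $\delta\ge0$ belongs to $\nexp_P(a)$ if and only if $\delta\le\val(1-ac)$ for some $c\in G\cup\{0\}$.
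\end{proof}

\section{Proof of Theorem \ref{dict}}

\subsection{Pfister forms}
We use three standard facts. Pfister forms are isometric if and only if their symbols agree \cite{EL}, \cite{Kato:two}, \cite[23.7]{EKM}. The choice of base point is immaterial \cite[7.3]{GP}. A Pfister form is the product of any pointed $1$-Pfister subform with a bilinear Pfister form \cite[7.6]{GP}.

Let $\chr F=0$, so that $m=2\val(2)$. For $s=m$ both conditions hold, the second with $x=1_Q$. Let $s<m$. By Th.~\ref{main}(iii) and the facts above, the conductor is at most $s$ if and only if $Q$ has a pointed subspace $\langle1,-u\rangle$ with $\val(1-u)\ge m-s$. The vectors of trace $2$ are the $x=1_Q+y$ with $y\perp1_Q$, and $n_Q(x)=1-u$ for $u=-n_Q(y)$. So the condition says that some $x$ has $t_Q(x)=2$ and $\val(n_Q(x))\ge m-s$. After scaling $x$, this is $s/2\in\omega(Q)$.

Let $\chr F=2$. By Th.~\ref{charp}(iii), the conductor is at most $s$ if and only if $Q$ has a pointed subspace with norm $X^2+XY+cY^2$ and $\val(c)\ge-s$. This says that some $x$ has $t_Q(x)=1$ and $\val(n_Q(x))\ge-s$, which is again $s/2\in\omega(Q)$. \qed

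\subsection{Symbol algebras in characteristic zero}\label{alg0}
Let $\gamma$ be the symbol of $D$, and put $h(x,y):=\val_D(xy-yx)-\val_D(xy)$. If $s=m$, all three conditions hold: the standard generators have $h=m/p$, and $\Trd(1)=p$. So let $s<m$.

Suppose $\gamma\in U^{m-s}k_2(F)$. By Th.~\ref{main}, $D$ has generators $\theta,\psi$ with $\theta\psi=\zeta\psi\theta$, $\theta^p=1-b$ and $\val(b)\ge m-s$. The element $y:=1-\theta$ has value $\val(b)/p$, and $\Trd(y^{p-1})=p$. Hence
\[
h(y,\psi)=\frac{m-\val(b)}p\le\frac sp,\qquad\val(\Trd y^{p-1})-\val_D(y^{p-1})\le\frac{p-1}ps.
\]

Now suppose $\gamma\notin U^{m-s}k_2(F)$. By Prop.~\ref{visible}, $\gamma$ has a reduced presentation $(b_1,b_2)$ of level $d<m-s$ over a Henselian extension $F'$. By Prop.~\ref{nonzero}, $D':=D\otimes F'$ is a division algebra, and its valuation extends $\val_D$. Take generators $\theta,\psi$ of $D'$ corresponding to the presentation. Put $y:=\theta$ if $d=0$, and $y:=1-\theta$ if $d>0$. Then
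\[
h(y,\psi)=t:=\frac{m-d}p>\frac sp.
\]
In particular $\tilde y$ and $\tilde\psi$ commute in $\gr D'$. Their $p$-th powers are $\tilde b_1$ and $\tilde b_2$; for $d>0$ this follows by expanding $(1-y)^p=1-b_1$, since $\val(p)+d/p>d$. A linear relation over $\gr F'$ among the $\tilde y^i\tilde\psi^j$, $0\le i,j<p$, raised to the $p$-th power, would contradict independence. Thus the $y^i\psi^j$ form a basis of $D'$, and the value of a linear combination is the least value of its terms.

By the Leibniz rule, $h\ge t$ on pairs of basis elements, hence on all pairs of nonzero elements. The reduced trace of $y^i\psi^j$ vanishes unless $j=0$ and either $i=0$ or $d>0$. In those cases it equals $p$, and
\[
\val(p)-\val_{D'}(y^i)=\val(p)-\frac{id}p\ge(p-1)t.
\]
So $\val(\Trd x)-\val_{D'}(x)\ge(p-1)t$ for all $x\ne0$. Restricting to $D$, we find $s/p\notin\hgt(D)$ and $(p-1)s/p\notin\omega(D)$. \qed

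\subsection{Symbol algebras in characteristic $p$}
Let $\chi=[c,a)$ be the symbol of $D$. With the notation of \ref{lift}, let $\hat D$ be the algebra over $\hat F$ with symbol $\kappa(\chi)$ and standard generators $\theta,\psi$. For $X:=(\theta-1)/\eta$ we have
\[
g(X)=\hat c,\qquad\psi^p=\hat a,\qquad X\psi=\psi(\zeta X+1).
\]
Thus $X$ and $\psi$ generate an Azumaya $R$-order $A$ with $A/\pi A\cong D$. Every nonzero element of $\hat D$ is a scalar multiple of a unit of $A$, so $\hat D$ is a division algebra. Reduced norm and trace commute with reduction modulo $\pi$, and the values of elements of $\pi A$ exceed $\GQ$. Therefore
\[
\hgt(D)=\hgt(\hat D)\cap\GQ,\qquad\omega(D)=\omega(\hat D)\cap\GQ.
\]
The assertion now follows from \ref{alg0} for $\hat D$ and the equivalence of (i) and (iv) in Th.~\ref{charp}. \qed

\end{document}
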